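\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A short proof of weak containment rigidity\\ for profinite actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ab\'ert and Elek that weakly equivalent strongly ergodic profinite actions of a countable group are isomorphic. We also prove the result behind it: a finite action that is weakly contained in a strongly ergodic action is a factor of it.

Both follow from one estimate. In a strongly ergodic action, sets that are almost invariant under a subgroup of index $k$ cannot have limiting measure strictly between $0$ and $1/k$. The factor comes from a case of equality in this estimate, and the isomorphism comes from counting.
\end{abstract}

\section{Introduction}

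Throughout, $\Gamma$ is a countable group. All actions are right actions by measure preserving maps on standard Borel probability spaces, which may be finite. An action is \emph{profinite} if it has finite $\Gamma$-invariant partitions $P_1,P_2,\ldots$, each refining the previous one, that together generate the Borel $\sigma$-algebra. The basic examples come from descending chains of finite index subgroups. Such a chain gives an action on the inverse limit of its coset spaces, which is a compact space carrying the limit of the uniform measures. This is called a \emph{boundary action}.

Let $f$ act on $(X,\mu)$ and $g$ on $(Y,\nu)$. Kechris \cite{kechris} defines $f$ to \emph{weakly contain} $g$ if, given measurable $A_1,\ldots,A_r\subseteq Y$, a finite $F\subseteq\Gamma$ and $\varepsilon>0$, one can find measurable $B_1,\ldots,B_r\subseteq X$ with
\begin{equation*}
\left|\mu(B_i\gamma\cap B_j)-\nu(A_i\gamma\cap A_j)\right|<\varepsilon
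\qquad(1\leq i,j\leq r,\ \gamma\in F).
\end{equation*}
Two actions are \emph{weakly equivalent} if each weakly contains the other. If $g$ is a \emph{factor} of $f$, meaning that there is an equivariant measure preserving map $X\to Y$, then $f$ weakly contains $g$.

For a subgroup $H\leq\Gamma$, a sequence of measurable sets $A_n\subseteq X$ is \emph{almost $H$-invariant} if $\mu(A_n\gamma\setminus A_n)\to0$ for every $\gamma\in H$. The action is \emph{strongly ergodic} if every almost $\Gamma$-invariant sequence satisfies $\mu(A_n)(1-\mu(A_n))\to0$.

We give a new proof of the following two results \cite[Theorems 1 and 2]{ae}.

\begin{theorem}[Ab\'ert--Elek]\label{finite}
If a strongly ergodic action $f$ of $\Gamma$ weakly contains an action $g$ on a finite probability space, then $g$ is a factor of $f$.
\end{theorem}

\begin{theorem}[Ab\'ert--Elek]\label{rigid}
Two weakly equivalent profinite actions of $\Gamma$, one of which is strongly ergodic, are isomorphic. If they are boundary actions, the isomorphism can be chosen to be a homeomorphism.
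\end{theorem}

The original proof of Theorem \ref{finite} rests on a restriction theorem: strong ergodicity passes to the ergodic components of a finite index subgroup \cite[Lemma 3.1]{ae}. This in turn uses a lemma of Schmidt \cite{schmidt} on almost invariant sets of prescribed measure. Theorem \ref{rigid} is then deduced by conjugating closed subgroups of the profinite completion of $\Gamma$.

The simplest earlier proof that we know is due to Ioana and Tucker-Drob \cite{itd}. They turn weak containment into a sequence of almost equivariant maps $X\to Y$ and show that the pointwise distance between two late terms is nearly constant. A pigeonhole argument and a repeated choice of subsequences then produce a Cauchy sequence, whose limit is the factor map. The isomorphism is obtained from the Peter--Weyl theorem. Their factor theorem covers all distal actions, and Ibarluc\'ia and Tsankov \cite{it} extended Theorem \ref{rigid} to that class using continuous logic. We do not treat these generalizations.

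Our proof follows the approximations of a single point $y\in Y$. If the stabilizer of $y$ has index $k$ and $p$ is a weak limit of the indicator functions of these approximations, then
\begin{equation}\label{squeeze}
\frac1k\ \leq\ \int p^2\,d\mu\ \leq\ \int p\,d\mu\ =\ \nu(\{y\})\ \leq\ \frac1k .
\end{equation}
Only the first inequality needs an argument, and it holds because $k$ translates of a certain set nearly cover $X$. So $p$ is an indicator function, and its support is a fiber of the factor map. The same covering estimate reduces Theorem \ref{rigid} to comparing the sizes of two finite sets. We need no restriction theorem, almost equivariant maps, Cauchy sequences or representation theory. Beyond basic measure theory, we use only weak compactness in Hilbert space and K\H{o}nig's lemma.

Several ingredients have appeared before. Approximating one point, and taking the union of translates over a transversal, both come from \cite{ae}. Weak limits and intersections of far apart terms are standard tools for almost invariant sequences; see \cite{schmidt,js}. Applying strong ergodicity to a pair of approximations is the key idea of \cite{itd}, and the independent copies in \cite[Theorem 6.3]{it} play a similar role. Our counting step is a finite analogue of the dimension count in \cite{itd}. What we add is the observation that these tools force equality in (\ref{squeeze}), which makes the remaining steps of the earlier proofs unnecessary.

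Section \ref{prelim} fixes conventions. Section \ref{index} contains the covering estimate and the proof of Theorem \ref{finite}, and Section \ref{prof} contains the proof of Theorem \ref{rigid}.

\section{Preliminaries}\label{prelim}

Here we record what follows directly from the definitions. Invariance and equivariance of measurable objects are understood up to null sets.

\bigskip
\noindent\textbf{Profinite and boundary actions.} Take an ergodic profinite action and discard the null cells of the partitions $P_n$. Then $\Gamma$ is transitive on each $P_n$, and sending a point to the sequence of cells containing it is an isomorphism with the action on $\varprojlim P_n$. This is the boundary action for the chain of stabilizers of any nested sequence of cells.

In a boundary action the cells are clopen and form a basis of the topology. Every clopen set is a union of cells of $P_n$ for all large $n$, and every measurable set can be approximated in measure by clopen sets. Nonempty open sets have positive measure, so a clopen set that is invariant up to null sets is exactly invariant.

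\bigskip
\noindent\textbf{Almost invariant sequences.} Almost $H$-invariance is kept under termwise intersections, since
\begin{equation*}
(A\cap B)\gamma\setminus(A\cap B)\subseteq(A\gamma\setminus A)\cup(B\gamma\setminus B).
\end{equation*}
Constant sequences show that strong ergodicity implies ergodicity. Weak containment is used only through the next lemma.

\begin{lemma}\label{transfer}
Suppose that $f$ weakly contains $g$. For every almost $H$-invariant sequence $A_n\subseteq Y$ there is an almost $H$-invariant sequence $B_n\subseteq X$ with $\mu(B_n)-\nu(A_n)\to0$. In particular, if $f$ is strongly ergodic, then so is $g$.
\end{lemma}

\noindent\textbf{Proof.} Exhaust $H$ by increasing finite sets $F_n$ containing $1$. Choose $B_n$ with $|\mu(B_n\gamma\cap B_n)-\nu(A_n\gamma\cap A_n)|<1/n$ for all $\gamma\in F_n$. The case $\gamma=1$ gives $|\mu(B_n)-\nu(A_n)|<1/n$, and therefore $\mu(B_n\gamma\setminus B_n)\leq\nu(A_n\gamma\setminus A_n)+2/n$ for $\gamma\in F_n$. For the last assertion take $H=\Gamma$. $\square$

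\section{Almost invariant sets for finite index subgroups}\label{index}

In this section $f$ is a strongly ergodic action on $(X,\mu)$. We begin with the covering estimate.

\begin{lemma}\label{cover}
Let $H\leq\Gamma$ have index $k$ and let $T$ be a set of representatives for its right cosets. If $A_n\subseteq X$ is almost $H$-invariant and $\mu(A_n)\to\alpha>0$, then $\mu(A_nT)\to1$. Consequently $\alpha\geq1/k$.
\end{lemma}

\noindent\textbf{Proof.} Fix $\gamma\in\Gamma$. For $t\in T$ write $t\gamma=h_tt'$ with $h_t\in H$ and $t'\in T$. Then
\begin{equation*}
A_nT\gamma\setminus A_nT\subseteq\bigcup_{t\in T}(A_nh_t\setminus A_n)t',
\end{equation*}
so the sequence $A_nT$ is almost $\Gamma$-invariant. Its measure is at least $\mu(A_n)$, so by strong ergodicity it tends to $1$. Finally, $\mu(A_nT)\leq k\mu(A_n)$. $\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{finite}.} Pick a point $y\in Y$ of positive mass. Let $H$ be its stabilizer and let $k$ and $T$ be as in Lemma \ref{cover}. The orbit of $y$ consists of $k$ points of equal mass, so $\nu(\{y\})\leq1/k$.

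Lemma \ref{transfer}, applied to the constant sequence $\{y\}$, gives an almost $H$-invariant sequence $B_n\subseteq X$ with $\mu(B_n)\to\nu(\{y\})$. Pass to a subsequence so that the indicator functions of the $B_n$ converge weakly in $L^2(X,\mu)$ to a function $p$. Then $\int_Ap\,d\mu=\lim_n\mu(A\cap B_n)$ for every measurable $A$. Hence $0\leq p\leq1$, the function $p$ is $H$-invariant, and $\int p\,d\mu=\nu(\{y\})$. Moreover,
\begin{equation*}
\lim_{n\to\infty}\lim_{m\to\infty}\mu(B_n\cap B_m)
=\lim_{n\to\infty}\int_{B_n}p\,d\mu=\int p^2\,d\mu>0 .
\end{equation*}
So we can choose $m(n)\geq n$ with $\mu(B_n\cap B_{m(n)})\to\int p^2\,d\mu$. These intersections are almost $H$-invariant, and Lemma \ref{cover} gives $\int p^2\,d\mu\geq1/k$. This proves (\ref{squeeze}), so equality holds throughout it. Thus $\nu(\{y\})=1/k$ and $p^2=p$, that is, $p$ is the indicator function of an $H$-invariant set $O$ of measure $1/k$.

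The $k$ sets $Ot$ $(t\in T)$ cover $X$ up to a null set, because their union is $\Gamma$-invariant. Each has measure $1/k$, so they form a partition. Let $\Phi:X\to Y$ take the value $yt$ on $Ot$. Since $H$ fixes both $O$ and $y$, the map $\Phi$ takes the value $y\gamma$ on $O\gamma$ for every $\gamma\in\Gamma$, so it is equivariant. It preserves measure because the $k$ points $yt$ are distinct and have mass $1/k$ each. $\square$

\bigskip
\noindent\textbf{Remark.} One can also define strong ergodicity by asking that the action be ergodic and not weakly contain the trivial action on two points of mass $1/2$. Both definitions appear in \cite{ae}, and they agree by Schmidt's lemma. For completeness we recall why. Ours implies the other by Lemma \ref{transfer}. Conversely, for an ergodic action let $\Lambda$ be the set of limiting measures of almost $\Gamma$-invariant sequences; it is closed by a diagonal argument. If $\mu(B_n)\to\lambda$ for such a sequence, the weak limit $p$ is the constant $\lambda$, and the sets $B_n\triangle B_{m(n)}$ show that $2\lambda(1-\lambda)\in\Lambda$. This operation squares $1-2\lambda$. So if $\Lambda$ meets $(0,1)$, then $1/2\in\Lambda$, and the two point action is weakly contained.

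\section{Rigidity of profinite actions}\label{prof}

We now use the covering estimate to show that the sets invariant under a finite index subgroup are few in number and clopen.

\begin{lemma}\label{clopen}
Consider a strongly ergodic boundary action on $X$, and let $H\leq\Gamma$ have finite index. Then the minimal nonempty $H$-invariant clopen sets form a finite partition $X_H$ of $X$. Every $H$-invariant measurable set is, up to a null set, a union of members of $X_H$.
\end{lemma}

\noindent\textbf{Proof.} Let $k$ be the index. By Lemma \ref{cover}, an $H$-invariant set is either null or has measure at least $1/k$. So the Boolean algebra of $H$-invariant clopen sets has at most $k$ disjoint nonempty elements. It is therefore finite, and $X_H$ is its set of atoms.

Let $A$ be measurable and $H$-invariant. Let $A_n$ be the union of the cells $C\in P_n$ with $\mu(A\cap C)>\mu(C)/2$. This set is clopen and $H$-invariant. No union of cells of $P_n$ is closer to $A$ in measure, so $\mu(A\triangle A_n)\to0$. As $A\triangle A_n$ is $H$-invariant, it is null as soon as its measure is below $1/k$. $\square$

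\bigskip
\noindent\textbf{Proof of Theorem \ref{rigid}.} Call the actions $f$ and $g$. Both are strongly ergodic by Lemma \ref{transfer}, so we may take them to be boundary actions on $X$ and $Y$, with partitions $P_n$ and $Q_n$. Let $N_n$ be the subgroup fixing every cell of $P_n$ and of $Q_n$. The $N_n$ are normal, have finite index, and decrease with $n$.

Put $X_n=X_{N_n}$ and $Y_n=Y_{N_n}$. By normality $\Gamma$ permutes the members of $X_n$, and by ergodicity it does so transitively. The partition $X_n$ refines $P_n$, and $X_{n-1}$ is obtained from $X_n$ by merging each $N_{n-1}$-orbit into one set. By compactness, $X=\varprojlim X_n$. The same statements hold for $Y$.

The finite action on $Y_n$ is a factor of $g$, so $f$ weakly contains it. Theorem \ref{finite} gives a factor map $X\to Y_n$. Its fibers are $N_n$-invariant, so by Lemma \ref{clopen} it induces an equivariant surjection $X_n\to Y_n$. By symmetry there is also a surjection $Y_n\to X_n$. Hence $|X_n|=|Y_n|$, and the finite set $I_n$ of equivariant bijections $X_n\to Y_n$ is nonempty.

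Passing to $N_{n-1}$-orbits maps $I_n$ into $I_{n-1}$. By K\H{o}nig's lemma there is a compatible sequence of bijections $\phi_n\in I_n$, and its inverse limit is an equivariant homeomorphism $X\to Y$. It preserves measure, since all members of $X_n$ and of $Y_n$ have measure $1/|X_n|$. $\square$

\end{document}
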